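\documentclass{article}
\usepackage{amsmath, amssymb}
\usepackage{fullpage}

\newtheorem{claim}{Claim}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{\par\noindent{\bf Proof:}}{\hfill$\Box$\\}

\title{Optimistic-Conservative Bidding via Weak Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hassidim and Mansour showed that if items are sold to unit demand buyers by sequential first price auctions in a suitable order, then the minimal Walrasian equilibrium is the outcome of an optimistic conservative subgame perfect equilibrium, and generically of every pure one. We give a simpler proof. After any deviation in the first auction, the old prices and the new prices both clear the market without the intended winner. Three applications of weak duality to these two price vectors rule out overbidding, underbidding, and all other equilibria.
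\end{abstract}

\section{Introduction}

A seller who auctions her items one at a time links the auctions together, since the winner of one item changes the competition for the rest. This can hurt both welfare and revenue, even when each buyer wants a single item. Hassidim and Mansour \cite{HM} showed that the seller can avoid the loss by choosing the order well. She computes the minimal Walrasian equilibrium, and sells each item while a buyer who holds up its price is still waiting to be served. Their main result, for unit demand buyers, has two parts:

\begin{enumerate}
\item Existence: The minimal Walrasian equilibrium is the outcome of a pure subgame perfect equilibrium with optimistic conservative bids.
\item Uniqueness: For generic valuations, no other outcome arises in such an equilibrium.
\end{enumerate}

Their proof tracks the items that become cheaper after a deviation. It uses one Hall-type counting argument against underbidding, and another against overbidding.

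We prove both parts, for the same selling rule, without tracking how any item's price moves after a deviation. Suppose that the first item is meant for buyer $w$, but buyer $t$ takes it. The old prices still clear the remaining market without $w$, and also without both $w$ and $t$. The new prices clear it with all the buyers, and also without any one of them. Weak duality compares any set of buyers cleared by the old prices with any set cleared by the new ones. Three choices of the two sets give three facts about the change from the old prices to the new:

\smallskip
\noindent{\em Buyer $t$ does not gain, buyer $w$ does not gain, and no third buyer loses more than $w$.}
\smallskip

The first two facts give existence. The third gives uniqueness, because $w$ is then willing to outbid anyone who competes with $t$. It also covers a case that the uniqueness proof in \cite{HM} does not discuss, in which two other buyers bid the item above its Walrasian price. The only result on markets that we use without proof is that Walrasian equilibria exist.

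\subsection{Related Work}

Paes Leme et al.\ \cite{PST} proved that sequential first price auctions have pure subgame perfect equilibria, and that with unit demand buyers these attain half of the optimal welfare. We follow their view of each round as an auction with externalities. Feldman et al.\ \cite{FLS} conjectured that a suitable order yields the VCG outcome for single-valued unit demand buyers. Cavallo and Wilkens \cite{CW} used price support orderings to obtain the VCG outcome in an auction for advertising slots. The solution concept, the selling rule, the equilibrium strategies and the argument for Lemma~\ref{lem:order} are taken from \cite{HM}, which contains the only earlier proof of the theorem that we know.

Our tools are classical. Shapley and Shubik \cite{SS} identified Walrasian prices with dual solutions of the assignment problem. Lemma~\ref{lem:chain} is a form of the theorem of Demange \cite{Dem} and Leonard \cite{Leo} that minimal prices are VCG prices, and chains like the one in its proof appear in Kranton and Minehart \cite{KM}. Prices that clear a market also without any one buyer are called universal by Mishra and Parkes \cite{MP}. The first of the three facts is an instance of Shapley's principle that buyers are substitutes \cite{Sha}. What we add is the reduction of the whole analysis to the three comparisons in Lemma~\ref{lem:main}.

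\subsection{Paper Organization}

Section~\ref{sec:model} gives the model. Section~\ref{sec:additive} recalls the easy additive case, for completeness. Section~\ref{sec:unit} proves the main result. Appendix~\ref{app:ties} shows that the genericity assumption cannot simply be dropped.

\section{Model and Preliminaries}\label{sec:model}

\noindent{\bf Basic setting.} A finite set $M$ of items is sold to a finite set $N$ of buyers with quasi-linear utilities and full information. Buyer $i$ has value $v_{i,j}\ge 0$ for item $j$. He is {\em additive} if his value for a bundle is the sum of these values, and {\em unit demand} if it is their maximum. The empty bundle is worth $0$. We write $N-i$ for $N\setminus\{i\}$ and $a^+$ for $\max(a,0)$.

A {\em node} lists the items sold so far and their winners. The seller commits in advance to the item $f$ to be sold at each node, and to a deterministic tie breaking rule. At the node each buyer $i$ submits a bid $b_i\ge0$, and a highest bidder wins $f$ and pays his bid.

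\smallskip
\noindent{\bf Solution concept.} As in \cite{HM}, a pure strategy specifies a bid at every node. A buyer's {\em payoff} from a node is the value of his final bundle minus his payments from that node on. Given a strategy profile and a node, let $U_i$ be the payoff of $i$ from the node, and let $U_i^k$ be his payoff from the child in which $k$ has won $f$. The game has finitely many rounds, so the profile is a {\em subgame perfect equilibrium} (SPE) exactly when no buyer gains by changing his bid at a single node.

\smallskip
\noindent{\bf Conservative bidding.} A profile is {\em optimistic conservative} if, at every node, winning with his bid would not leave a buyer worse off than he is in equilibrium:
\begin{equation}\label{eq:oc}
b_i\le (U_i^i-U_i)^+ .
\end{equation}
For unit demand buyers, \cite{HM} also state the condition as a cap of marginal value minus future utility. For an SPE, in our notation, this cap is
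\begin{equation}\label{eq:cap}
b_i\le (v_{i,f}-U_i)^+ .
\end{equation}
In an SPE we have $U_i^i\ge v_{i,f}$, since $i$ can bid zero from then on, so (\ref{eq:cap}) implies (\ref{eq:oc}). We prove existence with (\ref{eq:cap}) and uniqueness with (\ref{eq:oc}), which covers both readings.

\smallskip
\noindent{\bf Walrasian equilibrium.} With unit demand buyers, every node defines a {\em market}. Its {\em options} are the unsold items and an option $0$, which stands for buying nothing more. We let $v_{i,0}$ be the value of the bundle that $i$ already holds. Prices are nonnegative, and $p_0=0$. The {\em utility} of $i$ at prices $p$ is
\[ u_i(p)=\max_j\,(v_{i,j}-p_j), \]
where $j$ ranges over the options, and $i$ {\em demands} the options that attain the maximum. Up to the constant $v_{i,0}$, this is his utility under the marginal values $(v_{i,j}-v_{i,0})^+$ used in \cite{HM}.

\begin{definition}
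An {\em equilibrium for} $A\subseteq N$ is a pair $(x,p)$ in which every $i\in A$ is assigned an option $x(i)$ that he demands at $p$, no item is assigned twice, and every unassigned item has price zero. We then say that $p$ {\em clears} $A$, and call $i$ the {\em owner} of the item $x(i)$. A {\em Walrasian equilibrium} is an equilibrium for $N$. It is {\em minimal} if $p\le q$ for every $q$ that clears $N$.
\end{definition}

Every market has a Walrasian equilibrium \cite{SS}.

\section{Additive Valuations}\label{sec:additive}

The statement and the induction in this section are those of \cite{HM}.

\begin{theorem}
Suppose that the buyers are additive, and that ties go to a tied bidder of highest value. For any selling order there is a pure optimistic conservative SPE. In every such SPE, each item goes to a buyer of highest value at the second highest value.
\end{theorem}

\begin{proof}
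By induction on the number of unsold items, a buyer's gain from later items does not depend on who wins the current item $f$. So this round is an ordinary first price auction, and (\ref{eq:oc}) says that losers bid at most their values. Let $c$ be the second highest value, or $0$ if there is one buyer. The bids $\min(v_{i,f},c)$ form a conservative equilibrium. In any equilibrium the price is at most the winner's value, and at least every loser's value. Hence the winner has the highest value and pays at least $c$. If the losers are conservative he pays no more, since otherwise he could lower his bid.
\end{proof}

\section{Unit Demand Valuations}\label{sec:unit}

\subsection{Walrasian Prices and Support Orders}

Throughout this subsection we fix one market.

\begin{definition}
A {\em support order} of a Walrasian equilibrium $(x,p)$ is a list of the options, ending with $0$, in which every item $j$ with $p_j>0$ has a designated {\em supporter}: a buyer $s$ who demands $j$, and whose own option $x(s)$ comes after $j$.
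\end{definition}

\begin{lemma}\label{lem:order}
Some Walrasian equilibrium has a support order.
\end{lemma}

\begin{proof}
Fix the assignment $x$ of a Walrasian equilibrium. The prices that form an equilibrium with $x$ are a compact set; let $p$ minimize their sum. Start the list with the items of price zero, followed by $0$. As long as some item is unlisted, some buyer whose option is listed demands an unlisted item. Otherwise we could lower all unlisted prices by a small $\epsilon>0$, and every buyer would still demand his option. Put that item at the front, with that buyer as its supporter, and repeat.
\end{proof}

Given a support order, the {\em chain} of an option $j$ goes from $j$ to the option of its supporter, and continues in this way until it reaches an option of price zero. Every step moves later in the order. So the chain ends, its supporters are distinct, and none of them owns $j$ or the first item.

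\begin{lemma}\label{lem:chain}
Let $(x,p)$ have a support order. Then $p$ clears $N-t$ for every buyer $t$. If the first item has an owner other than $t$, he keeps it in the equilibrium for $N-t$.
\end{lemma}

\begin{proof}
Remove $t$, and move each supporter on the chain of $x(t)$ to the item that he supports. Only the last option of the chain is vacated, and its price is zero.
\end{proof}

The next lemma is weak duality, applied in both directions.

\begin{lemma}\label{lem:dual}
Suppose that $p$ clears $A$ and $q$ clears $B$, and let $d_i=u_i(q)-u_i(p)$. Then
\[ \sum_{i\in B} d_i\;\le\;\sum_{i\in A} d_i . \]
\end{lemma}

\begin{proof}
If $(x,p)$ is an equilibrium for $A$, then
\[ \sum_{i\in A}u_i(p)+\sum_j p_j\;=\;\sum_{i\in A}v_{i,x(i)}\;\le\;\sum_{i\in A}u_i(q)+\sum_j q_j . \]
Thus $\sum_j(p_j-q_j)\le\sum_{i\in A}d_i$. Exchanging the roles of $p$ and $q$ gives $\sum_{i\in B}d_i\le\sum_j(p_j-q_j)$.
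\end{proof}

\begin{corollary}\label{cor:min}
A Walrasian equilibrium $(x,p)$ with a support order is minimal.
\end{corollary}

\begin{proof}
Let $q$ clear $N$, and let $t$ own an item $j$ with $p_j>0$. By Lemma~\ref{lem:chain} we may take $A=N-t$ and $B=N$ in Lemma~\ref{lem:dual}. This gives $v_{t,j}-q_j\le u_t(q)\le u_t(p)=v_{t,j}-p_j$, so $p_j\le q_j$.
\end{proof}

\subsection{The Selling Rule and the Equilibrium}

A {\em plan} for a node is a Walrasian equilibrium $(x,p)$ of its market together with a support order. We assume that a plan gives no buyer an item that he values at zero. Such an item is free, and its owner can be moved to option $0$ without changing the prices or the order.

The seller fixes an arbitrary plan for each node. She sells its first item $f$, and breaks ties in favor of the owner of $f$, if there is one. Other ties are broken arbitrarily. This includes the selling rule of \cite{HM}.

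By Corollary~\ref{cor:min}, all plans for a node have the same prices $p$, the minimal ones. Let $u_i=u_i(p)$, and let $u_i^k$ be the corresponding utility at the child in which $k$ has won $f$. Note that $v_{i,f}\le u_i+p_f$, with equality for the owner and the supporter of $f$.

\begin{definition}
The bids at a node are {\em Walrasian} if $b_i\le(v_{i,f}-u_i)^+$ for every $i$ and, when $p_f>0$, the owner of $f$ and at least one other buyer bid $p_f$.
\end{definition}

Walrasian bids never exceed $p_f$. They always exist, since every buyer can bid $(v_{i,f}-u_i)^+$. The strategy {\tt Unit-Wlrs-Eq} of \cite{HM} is the variant in which buyers who have already been served bid zero.

\begin{theorem}\label{thm:exist}
For all unit demand valuations, a profile with Walrasian bids at every node is an SPE satisfying (\ref{eq:cap}). Starting from any node, its outcome is a minimal Walrasian equilibrium: every item $j$ is sold at its minimal price $p_j$, and every buyer $i$ has payoff $u_i$, the most he can obtain at these prices.
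\end{theorem}

\subsection{Proof of Theorem \ref{thm:exist}}

Fix a node with plan $(x,p)$ and first item $f$. Selling $f$ to $k$ changes the market in only two ways: $f$ disappears, and $v_{k,0}$ becomes $\max(v_{k,0},v_{k,f})$. We also write $p$ for its restriction to the remaining options. We first consider a sale that follows the plan.

\begin{claim}\label{cl:plan}
If $f$ is sold to its owner $w$, or has no owner and is sold to anyone, then $p$ is the minimal price vector at the child. All utilities are unchanged, except that $u_w^w=v_{w,f}=u_w+p_f$.
\end{claim}

\begin{proof}
If $w$ wins, he now demands option $0$, because $v_{w,f}\ge u_w$, and we assign it to him. Nobody else is affected, and $w$ was not a supporter. If $f$ has no owner, then $p_f=0$, so the winner $k$ has $v_{k,f}\le u_k$, and he still demands every remaining option that he demanded before. In both cases the rest of the plan is a plan for the child, and Corollary~\ref{cor:min} applies.
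\end{proof}

In particular, the seller may keep a single order until someone deviates. Now suppose that $f$ has an owner $w$, and let
\[ \sigma=u_w-\max_{j\ne f}\,(v_{w,j}-p_j)\;\ge\;0 \]
be the margin by which he prefers $f$ to his other options. The following lemma handles every deviation.

\begin{lemma}\label{lem:main}
For every buyer $t\neq w$:
\begin{enumerate}
\item[(a)] $u_t^t\le\max(u_t,v_{t,f})$, and hence $u_t^t\le u_t+p_f$;
\item[(b)] $u_w^t\le u_w-\sigma$;
\item[(c)] $u_w^t-u_s^t\le u_w-u_s-\sigma$ for every buyer $s\notin\{w,t\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in the market of the child in which $t$ has won $f$. Let $q$ be its minimal prices. By Lemma~\ref{lem:chain}, $q$ clears $N$ and every set $N-i$.

The old prices $p$ clear $N-w-t$ in this market: take the equilibrium for $N-t$ from Lemma~\ref{lem:chain}, and delete $w$ and $f$. They also clear $N-w$. If $v_{t,f}>u_t$, add $t$ with option $0$ to the equilibrium just found. Otherwise $t$ still demands $x(t)$, and we delete $w$ and $f$ from $(x,p)$.

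Lemma~\ref{lem:dual} now gives three inequalities:
\[
\begin{array}{lll}
A=N-w-t, & B=N-w: & \quad d_t\le 0,\\
A=N-w, & B=N: & \quad d_w\le 0,\\
A=N-w, & B=N-s: & \quad d_w\le d_s.
\end{array}
\]
In this market the utility of $i$ at $q$ is $u_i^t$. The utilities of $t$, $w$ and $s$ at $p$ are $\max(u_t,v_{t,f})$, $u_w-\sigma$ and $u_s$. So the three inequalities are (a), (b) and (c).
\end{proof}

\begin{proof} {\bf (Theorem \ref{thm:exist})}
We use induction on the number of unsold items; with none there is nothing to prove. By the inductive hypothesis, $U_i^k=u_i^k$. Walrasian bids sell $f$ at price $p_f$, to its owner if it has one. By Claim~\ref{cl:plan}, the later items are sold at the prices $p$, and $U_i=u_i$ for all $i$. This gives the stated outcome and (\ref{eq:cap}).

It remains to check deviations at this node. If $f$ has no owner, all bids are zero and the continuation payoffs do not depend on the winner, so nobody can gain. Suppose that $w$ owns $f$. He cannot win for less than $p_f$, and losing gives him at most $u_w$ by Lemma~\ref{lem:main}(b). A buyer $t\ne w$ can change the outcome only by winning at a price of at least $p_f$, which gives him at most $u_t$ by Lemma~\ref{lem:main}(a).
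\end{proof}

\subsection{Uniqueness}

As in \cite{HM}, uniqueness is for generic valuations. We call the valuations {\em generic} if the positive values $v_{i,j}$, for $i\in N$ and $j\in M$, satisfy no nontrivial linear relation with coefficients in $\{-1,0,1\}$. Any number of values may be zero.

\begin{theorem}\label{thm:unique}
For generic unit demand valuations, every pure optimistic conservative SPE has Walrasian bids at every node. In particular, its outcome is the minimal Walrasian equilibrium.
\end{theorem}

Together with Theorem~\ref{thm:exist}, this describes all such equilibria. They differ from {\tt Unit-Wlrs-Eq} only in their losing bids. Genericity is used only through the next claim.

\begin{claim}\label{cl:generic}
For generic valuations, $\sigma>0$ at every node where $f$ has an owner $w$.
\end{claim}

\begin{proof}
If $\sigma=0$, then $v_{w,f}-v_{w,j}=p_f-p_j$ for some option $j\ne f$. A supporter $s$ of an item $k$ satisfies $p_k-p_{x(s)}=v_{s,k}-v_{s,x(s)}$. Summing along a chain writes each of $p_f$ and $p_j$ as a signed sum of values of buyers other than $w$. Here each $v_{i,0}$ is either zero or the value of a sold item. A value appears at most once in each sum, and its sign is negative exactly when it is of the form $v_{s,x(s)}$. We therefore get a relation with coefficients in $\{-1,0,1\}$, in which the positive value $v_{w,f}$ has coefficient $1$. This is a contradiction.
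\end{proof}

\begin{proof} {\bf (Theorem \ref{thm:unique})}
We use induction on the number of unsold items. Suppose that the bids are Walrasian at all nodes below the current one, so that $U_i^k=u_i^k$ by Theorem~\ref{thm:exist}. If $f$ has no owner, these payoffs do not depend on $k$. The winner then bids zero, and so does everyone else, as required. So let $w$ be the owner of $f$.

\smallskip
\noindent{\bf The winner.} Suppose that $t\ne w$ wins with a bid $b$. Ties favor $w$, so $b>b_w\ge0$. Some buyer $s\notin\{w,t\}$ also bids $b$, since otherwise $t$ could win for less. Condition (\ref{eq:oc}) for $s$, and Lemma~\ref{lem:main}(a) with $s$ as the winner, give
\[ b\;\le\; u_s^s-u_s^t\;\le\; u_s+p_f-u_s^t . \]
Buyer $w$ could win by bidding $b$, and does not gain by doing so:
\[ u_w+p_f-b\;\le\; u_w^t . \]
Adding the two gives $u_w-u_s\le u_w^t-u_s^t$. Since $\sigma>0$, this contradicts Lemma~\ref{lem:main}(c). Hence $w$ wins.

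\smallskip
\noindent{\bf The bids.} By Claim~\ref{cl:plan}, $U_i=u_i$ for $i\ne w$. So (\ref{eq:oc}) and Lemma~\ref{lem:main}(a) give $b_i\le(v_{i,f}-u_i)^+\le p_f$. Since $w$ wins ties, $b_w$ equals the highest competing bid, or zero if there is none. If $b_w<p_f$, the supporter $s$ of $f$ could win with a bid below $p_f$, and obtain more than $v_{s,f}-p_f=u_s$. Hence $b_w=p_f=v_{w,f}-u_w$, and the bids are Walrasian.
\end{proof}

\appendix

\section{The Effect of Ties}\label{app:ties}

Theorem~\ref{thm:exist} allows ties among the values. We show that with ties and an arbitrary support order, even the revenue in Theorem~\ref{thm:unique} need not be unique. Consider four unit demand buyers and three items:
\[
\begin{array}{c|ccc}
 & f & g & h\\ \hline
w & 2 & 2 & 0\\
t & 2 & 2 & 2\\
z & 0 & 0 & 2\\
s & 1 & 1 & 0
\end{array}
\]
One plan prices every item at $1$, assigns $f,g,h$ to $w,t,z$ respectively, and uses the order $f,h,g,0$. Buyer $s$ supports $f$ and $g$, and buyer $t$ supports $h$. The utilities of $w,t,z,s$ are $1,1,1,0$, and the minimal Walrasian revenue is $3$.

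Let ties in the first auction favor $w$, and then $t$. Suppose that $t$ and $s$ bid $1$ on $f$, the others bid $0$, and all later bids are Walrasian. Then $t$ wins $f$, after which $g$ sells for $1$ and $h$ for $0$. The payoffs are $1,1,2,0$, and the bids satisfy (\ref{eq:cap}).

By Claim~\ref{cl:plan} and Lemma~\ref{lem:main}(a), nobody gains by winning $f$ at a price of $1$ or more. If $t$ lowers his bid, then $s$ wins, both remaining prices rise to $2$, and $t$ gets payoff $0$. So this is an optimistic conservative SPE, and its revenue is $2$.

\end{document}
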